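\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathbb H}
\newcommand{\BS}{\mathbb S}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathcal C}
\newcommand{\calL}{\mathcal L}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\PML}{\mathcal{PML}}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title{The universal Cannon--Thurston map from intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of G\"ultepe, Leininger and Pho-on that a subset of the circle at infinity of a surface maps onto the boundary of the curve complex of that surface with one more puncture. The image of a point is the unique ending lamination whose intersection number with a curve stays bounded as the puncture is pushed toward the point. The proof rests on one lemma about a pair of pants, and it treats closed and punctured surfaces together. We also recover the version of the theorem for the surviving curve complex.
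\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a hyperbolic surface of finite area, with universal cover $p\colon\HH\to S$ and circle at infinity $\BS^1$. A proper, type-preserving action of $\pi_1S$ on $\HH^3$ without accidental parabolics has a continuous equivariant boundary map $\BS^1\to\BS^2$, its \emph{Cannon--Thurston map} \cite{CT,Mj1}. The points that this map identifies are prescribed by the ending laminations of the action \cite{Mj2}.

Now choose $z\in S$ and put $\dot S=S\smallsetminus\{z\}$. The group $\pi_1S$ acts on the curve complex $\C(\dot S)$ by point pushing, and each curve $v$ of $S$ gives an equivariant map $\Phi_v\colon\HH\to\C(\dot S)$; see Section~\ref{S:trees}. This action has a boundary map that makes the identifications for all ending laminations at once. The theorem is due to Leininger, Mj and Schleimer \cite{LMS} for closed surfaces and to G\"ultepe, Leininger and Pho-on \cite{GLP} in general. Our purpose is to give a simpler proof.

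\begin{theorem}[Universal Cannon--Thurston map]\label{T:main}
Let $S$ be connected and orientable, with complexity $\xi(S)\ge2$. There are a subset $\A_0\subset\BS^1$ and a continuous, $\pi_1S$--equivariant, finite-to-one surjection $\partial\Phi_0\colon\A_0\to\partial\C(\dot S)$ with the following properties.
\begin{enumerate}
\item For every curve $v$, the map $\partial\Phi_0$ extends $\Phi_v$ continuously to $\HH\cup\A_0$.
\item Distinct points of $\A_0$ have the same image if and only if they are ideal points of one leaf or complementary region of $p^{-1}(\calL)$, for some ending lamination $\calL$ on $S$.
\item If $\partial i\colon\BS^1\to\BS^2$ is the Cannon--Thurston map of a proper, type-preserving, isometric action on $\HH^3$ without accidental parabolics, then $\partial\Phi_0=q\circ\partial i|_{\A_0}$ for a continuous map $q\colon\partial i(\A_0)\to\partial\C(\dot S)$.
\end{enumerate}
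\end{theorem}

As in \cite{GLP}, the map $\partial\Phi_0$ is the restriction of a larger one. Let $\A$ be the set of $x\in\BS^1$ such that every geodesic ray to $x$ meets $p^{-1}(v)$ for every curve $v$. Let $\EL^s(\dot S)$ be the union of the ending lamination spaces $\EL(W)$ over all \emph{witnesses} $W$. These are $\dot S$ itself and the complements of disks containing $z$ and exactly one other puncture.

\begin{theorem}\label{T:lam}
There is a continuous, $\Mod(S,z)$--equivariant surjection $\partial\Phi\colon\A\to\EL^s(\dot S)$ whose fibers are described as in Theorem~\ref{T:main}(2). The fiber over $\Lambda$ is finite if and only if $\Lambda\in\EL(\dot S)$.
\end{theorem}

The map is easy to describe. Pushing $z$ along a ray to $x$ turns $v$ into a sequence of curves $u_0,u_1,\dots$ on $\dot S$. Then $\partial\Phi(x)$ is the only element of $\EL^s(\dot S)$ carrying a measure $\mu$ with $i(u_n,\mu)$ bounded. The key point is that along such a sequence, an intersection number that increases once must keep increasing. This lets us express the relation between $x$ and $\mu$ by a family of closed conditions. Existence and continuity then come from compactness of $\PML(\dot S)$.

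Theorems~\ref{T:main} and~\ref{T:lam} are proved without any use of the geometry of the surviving curve complex $\C^s(\dot S)$. To recover the remaining theorems of \cite{GLP}, we treat that complex separately at the end.

\begin{theorem}\label{T:surv}
The complex $\C^s(\dot S)$ is hyperbolic, and $\partial\C^s(\dot S)$ is $\Mod(S,z)$--equivariantly homeomorphic to $\EL^s(\dot S)$. Under this identification, $\partial\Phi$ extends every $\Phi_v$ to a continuous map $\HH\cup\A\to\C^s(\dot S)\cup\partial\C^s(\dot S)$.
\end{theorem}

\subsection{Historical discussion}
The proof in \cite{LMS} builds convex half-spaces in the curve complex, shows that nested ones leave every ball, and applies a criterion of Mitra. To find the fibers, it extends the maps $\Phi_v$ to measured laminations and computes the boundaries of the half-spaces. The proof in \cite{GLP} carries out this plan in $\C^s(\dot S)$, after establishing hyperbolicity, a distance formula and a description of the boundary for that complex. None of these steps enters our proof of Theorem~\ref{T:main}. What we keep from the earlier proofs is their background: the trees of Kent, Leininger and Schleimer \cite{KLS}, Klarreich's theorem \cite{Kla}, and, for part (3) only, the description of the fibers of $\partial i$.

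The work closest to our method is that of Kahn and Park \cite{KP} on puncture-forgetting maps for measured foliations. They fix a minimal foliation that is generic at $z$, and orient the edges of these trees, and of more general cube complexes, toward decreasing intersection number. They show that infinite directed paths are asymptotic to each other and converge to the foliation in $\partial\C(\dot S)$ \cite[Theorem~3]{KP}. This overlaps with Lemma~\ref{L:up} and Section~\ref{S:onto}, although we do not use their results. Here we let the lamination vary over all of $\PML(\dot S)$, and deduce the Cannon--Thurston theorem from the resulting closed relation.

Two further ideas are borrowed. Taking a projective limit of curves to force an intersection number to vanish is the argument of Kobayashi and Luo; see \cite{Kob,MM1}. Associating a pair of pants to a simple ray from a cusp goes back to McShane \cite{McS}. In Section~\ref{S:surv} we use the survival paths of \cite{GLP} and the same hyperbolicity criterion, with shorter verifications.

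\subsection{Outline}
Section~\ref{S:prelim} collects background. Section~\ref{S:int} proves the monotonicity of intersection numbers. Section~\ref{S:CT} deduces Theorems~\ref{T:main} and~\ref{T:lam}, and Section~\ref{S:surv} proves Theorem~\ref{T:surv}.

\section{Preliminaries}\label{S:prelim}

Throughout, $S$ has genus $g$ and $n\ge0$ punctures, with $\xi(S)=3g-3+n\ge2$. Each of $S$ and $\dot S$ carries its own complete hyperbolic metric of finite area. Curves are essential and simple, laminations are compact, and both are taken to be geodesic unless we say otherwise. To \emph{cross} is to intersect transversely. Closures of subsets of $\HH$ are taken in $\overline\HH=\HH\cup\BS^1$. We fix $\tilde z\in p^{-1}(z)$. The group $\Mod(S,z)$ consists of the mapping classes of $\dot S$ that fix the puncture $z$, and it contains $\pi_1S=\pi_1(S,z)$ by the Birman exact sequence.

\subsection{Curve complexes and witnesses}
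A curve of $\dot S$ is \emph{surviving} if it remains essential in $S$. Such curves span the subcomplex $\C^s(\dot S)\subset\C(\dot S)$. Any other curve bounds a disk containing $z$ and exactly one other puncture, and so it is the boundary of a proper witness. Two distinct non-surviving curves always cross.

\subsection{Spaces of laminations}\label{S:lam}
We use the following standard facts; see \cite{CEG,Th}. The space $\PML$ is compact. The intersection number $i(\mu,\nu)$ is continuous on measured laminations, and it vanishes exactly when the supports $|\mu|$ and $|\nu|$ do not cross. A support is a finite disjoint union of minimal laminations, called its components. The space of laminations is compact in the Hausdorff topology. Every minimal lamination supports a measure and is a Hausdorff limit of curves.

A minimal lamination that is not a curve \emph{fills} a subsurface $Z$ with geodesic boundary. It then crosses every other minimal lamination that meets the interior of $Z$, and every geodesic arc that runs through $Z$ from $\partial Z$ to $\partial Z$. The \emph{ending laminations} $\EL(Z)$ are those that fill $Z$. These facts give the following.

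\begin{lemma}\label{L:ELs}
A minimal lamination on $\dot S$ lies in $\EL^s(\dot S)$ if and only if it crosses every surviving curve. If $\Lambda\in\EL(W)$ for a witness $W$, then $\Lambda$ crosses every minimal lamination other than $\Lambda$ and $\partial W$.
\end{lemma}

We write $\Lambda_n\to\Lambda$ for \emph{coarse Hausdorff convergence}: every leaf segment of $\Lambda$ is a limit of leaf segments of the $\Lambda_n$. Equivalently, every Hausdorff accumulation point of the sequence contains $\Lambda$. This defines the topology on $\EL^s(\dot S)$, and by Lemma~\ref{L:ELs} a sequence has at most one limit there. If $\mu_n\to\mu$ in $\PML$, then $|\mu_n|\to|\mu|$.

\begin{theorem}[Klarreich \cite{Kla}; see \cite{Ham,Pho} for this form]\label{T:Kla}
For a surface $Y$ with $\xi(Y)\ge2$ there is an equivariant homeomorphism $\partial\C(Y)\cong\EL(Y)$. A sequence of curves converges to a boundary point if and only if it converges to the corresponding lamination in the coarse Hausdorff sense.
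\end{theorem}

\subsection{Trees and the maps $\Phi_v$}\label{S:trees}
Let $v$ be a curve of $S$. A \emph{$v$--region} is a component of $\HH\smallsetminus p^{-1}(v)$ together with the geodesics that bound it. Let $T_v\subset\C^s(\dot S)$ be the graph spanned by the curves that become isotopic to $v$ in $S$. For a vertex $u$ of $T_v$, isotope $S$ from the identity to a homeomorphism $f$ with $f(u)=v$. Lift the isotopy, starting at the identity, to obtain $\tilde f$. Let $R(u)$ be the $v$--region containing $\tilde f(\tilde z)$.

\begin{theorem}[{\cite[Section~3 and Theorem~7.1]{KLS}}]\label{T:KLS}
The map $u\mapsto R(u)$ is a well-defined $\pi_1S$--equivariant isomorphism from $T_v$ to the tree dual to $p^{-1}(v)$. The region $R(u)$ is the convex hull of the limit set of $\pi_1(Y,z)$, where $Y$ is the component of $S\smallsetminus u$ containing $z$.
\end{theorem}

In particular, $\phi\in\Mod(S,z)$, acting on $\BS^1$ through its action on $\pi_1(S,z)$, takes the ideal points of $R(u)$ to those of $R(\phi u)$. The map $\Phi_v\colon\HH\to T_v$ collapses a thin collar of each lift of $v$ to the dual edge, and the rest of each region to its vertex. Thus $\Phi_v(y)$ is within distance $1$ of a vertex $u$ with $y\in R(u)$.

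For an oriented edge $e=(u,u')$ of $T_v$, let $H(e)\subset\HH$ be the closed half-plane that contains $R(u')$ and is bounded by $R(u)\cap R(u')$. Let $O(e)$ be the interior of $\overline{H(e)}$ in $\overline\HH$. Along a geodesic ray $u_0,u_1,\dots$ of $T_v$, the sets $O(u_n,u_{n+1})$ form a neighborhood basis of a point $x\in\BS^1$. We call this a \emph{ray to $x$}, and we call $x$ an \emph{end} of $T_v$. There is then a ray to $x$ from every vertex. A point of $\BS^1$ is an end of $T_v$ exactly when it lies in the closure of no $v$--region. Hence
\begin{equation}\label{E:A}
\A=\{x: x\text{ is an end of every }T_v\}=\BS^1\smallsetminus\bigcup_{u\text{ surviving}}\overline{R(u)}.
\end{equation}

\begin{lemma}\label{L:min}
For vertices $u\in T_v$ and $c\in T_w$ we have $i(u,c)\ge i(v,w)$, with equality if and only if $R(u)\cap R(c)\ne\emptyset$.
\end{lemma}

\begin{proof}
The inequality is clear, and the case $v=w$ is part of Theorem~\ref{T:KLS}. Suppose $v\ne w$. If the regions meet, then so do their interiors, and we may choose $f$ isotopic to the identity with $\tilde f(\tilde z)$ in both interiors. Then $f^{-1}(v)$ and $f^{-1}(w)$ represent $u$ and $c$, and they cross $i(v,w)$ times. Conversely, if equality holds, then $u$ and $c$ are in minimal position in $S$. A single isotopy therefore takes them to the geodesics $v$ and $w$ \cite[Lemma~2.9]{FM}, and both regions contain $\tilde f(\tilde z)$.
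\end{proof}

\section{Intersection numbers along a tree}\label{S:int}

The two curves of an oriented edge $e=(u,u')$ of $T_v$ bound a pair of pants $P(e)\subset\dot S$ whose third end is the cusp $z$. A \emph{tether} for $e$ is an embedded arc that runs through the interior of $P(e)$ from $z$ to $u$. Any tether determines $u'$, as the band sum of $u$ with a small loop about $z$ along the tether.

\begin{definition}
A measured lamination $\mu$ on $\dot S$ \emph{blocks} the edge $(u,u')$ if $i(u',\mu)>i(u,\mu)$. Curves are regarded as measured laminations of weight one.
\end{definition}

\begin{lemma}\label{L:pants}
For $e=(u,u')$, the following are equivalent.
\begin{enumerate}
\item $\mu$ blocks $e$.
\item Some arc of $|\mu|$ runs through the interior of $P(e)$ with both endpoints on $u'$.
\item Every tether for $e$ meets $|\mu|\smallsetminus u$.
\end{enumerate}
\end{lemma}

\begin{proof}
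The support meets the interior of $P(e)$ in disjoint essential arcs with endpoints on $u\cup u'$. Arcs from $u$ to $u'$ contribute equally to the two intersection numbers. An arc from $u'$ to itself separates $z$ from $u$, and it crosses every essential arc from $u$ to itself. So at most one of these last two kinds occurs, and (1)$\Leftrightarrow$(2)$\Rightarrow$(3). If (2) fails, every arc has an endpoint on $u$. The complementary piece of $P(e)$ that contains the cusp then reaches $u$, and so (3) fails.
\end{proof}

The next lemma drives the whole proof.

\begin{lemma}\label{L:up}
Let $u_0,u_1,u_2$ be a path in $T_v$ with $u_0\neq u_2$. If $\mu$ blocks $(u_0,u_1)$, then it blocks $(u_1,u_2)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:pants}, an arc of $|\mu|$ and an arc of $u_1$ bound a disk $B\subset P(u_0,u_1)$ punctured at $z$. If $(u_1,u_2)$ is not blocked, it has a tether whose interior misses both $|\mu|$ and $u_1$. This tether cannot leave $B$. So it is also a tether for $(u_1,u_0)$, which forces $u_2=u_0$.
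\end{proof}

We can now say exactly which edges a curve blocks.

\begin{proposition}\label{P:curves}
Let $c$ be a curve of $\dot S$ and $v$ a curve of $S$.
\begin{enumerate}
\item If $c$ is surviving, it blocks an edge $e$ of $T_v$ if and only if $R(c)\cap H(e)=\emptyset$.
\item If $c$ is not surviving, it blocks every edge that points away from a certain vertex of $T_v$. In particular, it blocks one orientation of every edge.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $e=(u,u')$. By Lemma~\ref{L:min}, the function $i(\,\cdot\,,c)$ on $T_v$ is least exactly at the vertices whose regions meet $R(c)$. If $R(c)$ meets $H(e)$, then $e$ is the first edge of a geodesic ending at such a vertex. By Lemma~\ref{L:up}, this geodesic cannot begin with an increase. If $R(c)$ misses $H(e)$, then $u'$ is not such a vertex, and $e$ is the last edge of a geodesic from such a vertex to $u'$. The function increases somewhere along this geodesic, and hence on its last edge.

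(2) Let $D$ be the twice-punctured disk bounded by $c$. Some $u\in T_v$ misses $D$, since $D$ becomes a neighborhood of a puncture in $S$. No neighbor $u'$ of $u$ misses $c$, for then $D$ would lie in $P(u,u')$. So $c$ blocks every edge leaving $u$, and Lemma~\ref{L:up} applies.
\end{proof}

\begin{definition}
For $\mu\in\PML(\dot S)$, let
\[
K(\mu)=\overline\HH\smallsetminus\bigcup\{O(e):\mu\text{ blocks }e\},
\]
where $e$ ranges over the oriented edges of all the trees $T_v$.
\end{definition}

\begin{corollary}\label{C:K}
The sets $K(\mu)$ have the following properties.
\begin{enumerate}
\item If $y_n\in K(\mu_n)$, $y_n\to y$ in $\overline\HH$ and $\mu_n\to\mu$ in $\PML(\dot S)$, then $y\in K(\mu)$.
\item $K(\mu)$ depends only on $|\mu|$, and $K(\mu)\subset K(\Lambda)$ for each component $\Lambda$ of $|\mu|$.
\item If $c$ is surviving, then $\overline{R(c)}\subset K(c)$. Otherwise $K(c)$ contains no end of any $T_v$.
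\item If $x\in K(\mu)$, then $i(u_n,\mu)$ is nonincreasing along every ray $u_0,u_1,\dots$ to $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
Blocking $e$ is an open condition and $O(e)$ is open, which gives (1). Part (2) follows from Lemma~\ref{L:pants}, part (3) from Proposition~\ref{P:curves}, and part (4) from the definition.
\end{proof}

\section{Universal Cannon--Thurston maps}\label{S:CT}

\subsection{Existence and continuity}

\begin{lemma}\label{L:nu}
Let $u_0,u_1,\dots$ be a ray to $x$ in $T_v$. There is $\nu\in\PML(\dot S)$ with $x\in K(\nu)$ such that $i(\nu,\mu)=0$ whenever $i(u_n,\mu)$ is bounded. In particular, $i(\nu,\mu)=0$ whenever $x\in K(\mu)$.
\end{lemma}

\begin{proof}
The curves $u_n$ are distinct, so their lengths $\ell(u_n)$ tend to infinity. Let $\nu$ be an accumulation point of $u_n/\ell(u_n)$. If $i(u_n,\mu)$ is bounded, then $i(\nu,\mu)=0$ by continuity. The regions $R(u_n)\subset K(u_n)$ converge to $x$, so $x\in K(\nu)$ by Corollary~\ref{C:K}(1). The last claim follows from Corollary~\ref{C:K}(4).
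\end{proof}

\begin{proposition}\label{P:exist}
Let $x\in\A$. The laminations $\mu$ with $x\in K(\mu)$ all have the same support, and this support lies in $\EL^s(\dot S)$.
\end{proposition}

\begin{proof}
Suppose $x\in K(\mu)$, and let $\Lambda$ be a component of $|\mu|$, so that $x\in K(\Lambda)$. We claim that $\Lambda$ crosses every surviving curve. Suppose it does not cross $u_0$, and take the ray $u_0,u_1,\dots$ to $x$ in the tree containing $u_0$. By Corollary~\ref{C:K}(4), no $u_n$ crosses $\Lambda$. Let $c=\Lambda$ if $\Lambda$ is a curve, and otherwise let $c$ be any curve in the subsurface that $\Lambda$ fills. Then $i(u_n,c)=0$ for all $n$, so $c$ blocks no edge of the ray in either direction. By Proposition~\ref{P:curves}, the curve $c$ is surviving and $R(c)$ meets every $H(u_n,u_{n+1})$. Thus $x\in\overline{R(c)}$, contrary to \eqref{E:A}.

By Lemma~\ref{L:ELs}, every component of $|\mu|$ lies in $\EL^s(\dot S)$. The same is true for the lamination $\nu$ that Lemma~\ref{L:nu} provides for any one ray to $x$. Since $i(\nu,\mu)=0$ and distinct elements of $\EL^s(\dot S)$ cross, all these components coincide.
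\end{proof}

For $x\in\A$, define $\partial\Phi(x)$ to be this common support. Lemma~\ref{L:nu} shows that it exists, and also justifies the description of $\partial\Phi$ in the introduction.

\begin{corollary}\label{C:cont}
If $y_n\in K(\mu_n)$ and $y_n\to x\in\A$, then $|\mu_n|\to\partial\Phi(x)$. The map $\partial\Phi$ is continuous and $\Mod(S,z)$--equivariant.
\end{corollary}

\begin{proof}
Every accumulation point $\mu$ of the $\mu_n$ in $\PML(\dot S)$ has $x\in K(\mu)$, and hence has support $\partial\Phi(x)$. This proves the first claim. Taking $y_n\in\A$ gives continuity.

Let $\phi\in\Mod(S,z)$; it preserves $\A$ by \eqref{E:A}. Choose a ray $u_0,u_1,\dots$ to $x$ and ideal points $y_n$ of $R(u_n)$. Then $y_n\to x$, and $\phi y_n$ is an ideal point of $R(\phi u_n)$. By the first claim, $u_n\to\partial\Phi(x)$ and $\phi u_n\to\partial\Phi(\phi x)$. Hence $\partial\Phi(\phi x)=\phi\,\partial\Phi(x)$.
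\end{proof}

\subsection{Surjectivity}\label{S:onto}

\begin{proposition}\label{P:onto}
The map $\partial\Phi\colon\A\to\EL^s(\dot S)$ is onto.
\end{proposition}

\begin{proof}
Let $\Lambda\in\EL(W)$ for a witness $W$, and let $\mu$ be a measure on $\Lambda$. The cusp $z$ lies in a once- or twice-punctured ideal polygon of $\dot S\smallsetminus\Lambda$. Let $\rho$ be a simple geodesic in this polygon from $z$ to an ideal vertex. It accumulates on all of $\Lambda$, and so it crosses every surviving curve.

Fix $v$. For $u\in T_v$, let $\beta$ be the part of $\rho$ from $z$ to its first intersection with $u$. The band sum of $u$ with a loop about $z$ along $\beta$ is a neighbor $s(u)$ of $u$ in $T_v$. The geodesic $s(u)$ misses $\beta$, because geodesics form no bigons in $\dot S$ cut along $u$. So $\beta$ is a tether for $(u,s(u))$, and $i(s(u),\mu)\le i(u,\mu)$ by Lemma~\ref{L:pants}. Moreover, $\rho$ reaches $u$ before it reaches $s(u)$. The path $u,s(u),s^2(u),\dots$ therefore never backtracks. It is a ray to some $x\in\BS^1$, along which $i(\,\cdot\,,\mu)$ is bounded.

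Take $\nu$ as in Lemma~\ref{L:nu}, so that $x\in K(\nu)$ and $i(\nu,\mu)=0$. Each component of $|\nu|$ is $\Lambda$ or $\partial W$, by Lemma~\ref{L:ELs}. The second is excluded by Corollary~\ref{C:K}(2) and (3), so $|\nu|=\Lambda$. If $x\notin\A$, then $x\in\overline{R(c)}\subset K(c)$ for a surviving curve $c$. Lemma~\ref{L:nu} then gives $i(\nu,c)=0$, contrary to Lemma~\ref{L:ELs}. Thus $x\in\A$ and $\partial\Phi(x)=\Lambda$.
\end{proof}

\subsection{Universality and the curve complex}
By a \emph{piece} of $\calL\in\EL(S)$ we mean a leaf or a complementary region of $p^{-1}(\calL)$. A piece is \emph{cusped} if it covers a once-punctured polygon. Any other piece has finitely many ideal points. These all lie in $\A$, because half-leaves are dense in $\calL$ and $\calL$ crosses every curve.

\begin{proposition}\label{P:fibers}
The fibers of $\partial\Phi$ satisfy the following.
\begin{enumerate}
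\item If $E$ is a piece of $\calL\in\EL(S)$, then $\partial\Phi$ is constant on the ideal points of $E$ that lie in $\A$. If $E$ is cusped, the value is not in $\EL(\dot S)$.
\item A fiber with more than one point consists of ideal points of a single piece of some $\calL\in\EL(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose curves $w_n$ of $S$ with Hausdorff limit $\calL$. If $E$ is a leaf, choose $w_n$--regions $R(c_n)$ with sides converging to $E$. Otherwise fix a point $y$ in the interior of $E$, and let $R(c_n)$ be a $w_n$--region containing $y$. In both cases every ideal point of $E$ is a limit of points of $R(c_n)$. So if $\mu$ is an accumulation point of the $c_n$ in $\PML(\dot S)$, then $K(\mu)$ contains all these ideal points. Those in $\A$ are therefore all sent to $|\mu|$.

If $E$ is cusped, take $y$ to lie over the interior of a cusp neighborhood $N$ that misses all simple closed geodesics. Choose $f$ isotopic to the identity with $\tilde f(\tilde z)=y$. The curves $c_n=f^{-1}(w_n)$ all miss the non-surviving curve $f^{-1}(\partial N)$. So $\mu$ does not cross that curve, and $|\mu|\notin\EL(\dot S)$.

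(2) Let $F=\partial\Phi^{-1}(\Lambda)$, so that $F\subset K(\Lambda)$. Fix $v$, and choose curves $c_n$ of $\dot S$ with Hausdorff limit $\Lambda$. Let $e$ be an edge of $T_v$ with $O(e)\cap F\neq\emptyset$. Then $\Lambda$ does not block $e$, so the proof of Lemma~\ref{L:pants} gives a tether for $e$ disjoint from $\Lambda$. For large $n$ this tether misses $c_n$, and so $c_n$ does not block $e$.

Apply this to both orientations of an edge that separates two points of $F$. Proposition~\ref{P:curves}(2) shows that $c_n$ is surviving for large $n$. Next apply it to the edges of a ray to $x\in F$. Proposition~\ref{P:curves}(1) shows that every $x\in F$ is a limit of points of $R(c_n)$.

Pass to a subsequence so that the images $w_n$ of $c_n$ in $\C(S)$ have a Hausdorff limit, and let $\calL$ be a minimal sublamination of that limit. No leaf of $p^{-1}(\calL)$ separates two points of $F$, since a nearby lift of $w_n$ would separate two points of $R(c_n)$. So the convex hull of $F$ lies in a leaf or in the closure of a complementary region of $p^{-1}(\calL)$.

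It remains to see that $\calL\in\EL(S)$. Let $\gamma$ be a geodesic joining two points of $F$. Then $p(\gamma)$ does not cross $\calL$, but it crosses every curve infinitely often because $F\subset\A$. So $\calL$ is not a curve. Nor can $\calL$ fill a proper subsurface $Z$, since $p(\gamma)$ would contain an arc through $Z$ from $\partial Z$ to $\partial Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lam}]
In view of Corollary~\ref{C:cont} and Propositions~\ref{P:onto} and~\ref{P:fibers}, only the last claim remains. A fiber over $\Lambda\in\EL(\dot S)$ is either one point or a set of ideal points of a piece that is not cusped. So it is finite. Suppose instead that $\Lambda\in\EL(W)$ for a proper witness $W$. Pushing $z$ around the other puncture outside $W$ gives a parabolic element of $\pi_1S$ that fixes $\Lambda$. This element preserves the nonempty fiber over $\Lambda$, and its fixed point is not in $\A$. So the fiber is infinite.
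\end{proof}

Set $\A_0=\partial\Phi^{-1}(\EL(\dot S))$. By Theorem~\ref{T:lam} and Proposition~\ref{P:fibers}, this is $\A$ with the ideal points of all cusped pieces removed.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Identify $\EL(\dot S)$ with $\partial\C(\dot S)$ by Theorem~\ref{T:Kla}, and let $\partial\Phi_0=\partial\Phi|_{\A_0}$. By Theorem~\ref{T:lam}, this map is continuous, equivariant, finite-to-one and onto, and it satisfies (2).

For (1), let $y_n\in\HH$ converge to $x\in\A_0$. Choose $u_n\in T_v$ within distance $1$ of $\Phi_v(y_n)$, with $y_n\in R(u_n)$. Corollary~\ref{C:cont} gives $u_n\to\partial\Phi(x)$, and Theorem~\ref{T:Kla} turns this into convergence to $\partial\Phi_0(x)$.

For (3) we use the known description of the fibers of $\partial i$. They are the classes of the equivalence relation generated by identifying the ideal points of each piece of the ending laminations of the action. See \cite{Mj2} and its appendix, and \cite{Flo} for the geometrically finite case. If a piece has one ideal point in $\A_0$, then it is not cusped. So all its ideal points lie in $\A$, and Proposition~\ref{P:fibers}(1) puts them in one fiber of $\partial\Phi_0$. Hence every fiber of $\partial i$ that meets $\A_0$ lies in a fiber of $\partial\Phi_0$, and this defines $q$. Since $\A_0$ is a union of fibers of the closed map $\partial i$, the restriction $\A_0\to\partial i(\A_0)$ is a quotient map. So $q$ is continuous.
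\end{proof}

\section{Hyperbolicity and boundary of the surviving curve complex}\label{S:surv}

This section is needed only for Theorem~\ref{T:surv}. We work with $1$--skeleta, and write $X$ for that of $\C^s(\dot S)$. The word \emph{near} means within a distance that depends only on $S$.

For a proper witness $W$, the link of $\partial W$ in $\C(\dot S)$ is $\C(W)\subset X$. For a curve $c\neq\partial W$, let $\pi_Wc$ be one curve of its subsurface projection to $W$. It does not cross the component of $c\cap W$ from which it is built. Let $\pi_{\dot S}$ be the identity. For any witness $W$, let $[a,b]_W$ be a geodesic of $\C(W)$ from $\pi_Wa$ to $\pi_Wb$, and let $d_W(a,b)$ be its length. We use two published results.

\begin{itemize}
\item \cite{MM1,MM2} The graphs $\C(W)$ are uniformly hyperbolic. There is $M$ such that, for every proper witness $W$, a geodesic of $\C(\dot S)$ that avoids $\partial W$ has $\pi_W$--image of diameter at most $M$. In particular, $\pi_W$ is Lipschitz on $X$.
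\item \cite[Proposition~3.1]{Bow}, after \cite{MS}. Suppose each pair of vertices of a graph is joined by a path $\sigma(a,b)$. Suppose there is $h$ such that $\sigma(a,b)$ always lies in the $h$--neighborhood of $\sigma(a,c)\cup\sigma(c,b)$, and has diameter at most $h$ when $d(a,b)\le1$. Then the graph is hyperbolic, and the paths are uniformly Hausdorff close to geodesics.
\end{itemize}

\subsection{Hyperbolicity}
Let $a,b\in X$. Following \cite{GLP}, replace each subpath $a',\partial W,b'$ of $[a,b]_{\dot S}$ by $[a',b']_W$. The result is a \emph{survival path} $\sigma(a,b)\subset X$. Since $d_W(a,a')\le M$ and $d_W(b,b')\le M$, we have the following.

\begin{enumerate}
\item[(S1)] For every witness $W$ and every $m\in\sigma(a,b)$, the curve $\pi_Wm$ is near $[a,b]_W$.
\item[(S2)] For proper $W$, if $\partial W\in[a,b]_{\dot S}$ then $[a,b]_W$ lies near $\sigma(a,b)$ in $X$. Otherwise $d_W(a,b)\le M$.
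\item[(S3)] The distance from $a$ to $b$ in $X$ is bounded in terms of $d_{\dot S}(a,b)$ and the largest $d_W(a,b)$ with $\partial W\in[a,b]_{\dot S}$.
\end{enumerate}

Only (S1) needs comment, in the case that $W$ is proper and $m$ is not on a geodesic inserted for $W$. Then $m$ is equal or adjacent to a vertex $m'\ne\partial W$ of $[a,b]_{\dot S}$. One of the two segments into which $m'$ divides this geodesic avoids $\partial W$. So $\pi_Wm$ is near $\pi_Wa$ or $\pi_Wb$.

\begin{proposition}\label{P:hyp}
The graph $X$ is hyperbolic, and (S1) also holds for geodesics of $X$.
\end{proposition}

\begin{proof}
We check the criterion above; its diameter condition is clear. Let $m\in\sigma(a,b)$ and $\Gamma=[a,c]_{\dot S}\cup[c,b]_{\dot S}$. Let $\tau$ be a shortest path in $\C(\dot S)$ from $m$ to $\Gamma$; it has bounded length. Let $m'$ be its last surviving vertex, which is its last or its penultimate vertex.

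If $\partial W$ lies on $\tau$ between $m$ and $m'$, then $\partial W\notin\Gamma$, so $\pi_W\Gamma$ has diameter at most $2M$. This set is near $\pi_Wm'$, and by (S1) it is near $\pi_Wm$. Thus $m$ is near $m'$ in $X$, by (S3).

If $m'\in\Gamma$, we are done. Otherwise $\tau$ ends at some $\partial W\in\Gamma$. Then $m'\in\C(W)$ and $d_W(m,m')\le M$. By (S1) and hyperbolicity of $\C(W)$, the curve $m'$ is near $[a,c]_W\cup[c,b]_W$. By (S2), one of these two geodesics lies near its survival path, and the other either does too or has length at most $M$. So $m'$ is near $\sigma(a,c)\cup\sigma(c,b)$.
\end{proof}

\subsection{The boundary}

\begin{lemma}\label{L:proj}
For $\Lambda\in\EL(W)$ and surviving curves $c_n$, we have $c_n\to\Lambda$ if and only if $\pi_Wc_n\to\Lambda$.
\end{lemma}

\begin{proof}
Let each of $\alpha_n$ and $\beta_n$ be a surviving curve or a simple geodesic arc through $W$ with endpoints on $\partial W$. Suppose that $\alpha_n$ does not cross $\beta_n$, and that $\alpha_n\to\Lambda$. Each $\beta_n$ crosses $\Lambda$. The angles of crossing tend to zero, since otherwise some $\beta_n$ would cross $\alpha_n$. So $\beta_n$ follows leaves of $\Lambda$ for longer and longer, and $\beta_n\to\Lambda$ by minimality. Apply this twice, passing between $c_n$ and $\pi_Wc_n$ through the component of $c_n\cap W$ that defines the projection.
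\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:surv}]
Fix $o\in X$. Proposition~\ref{P:hyp} and the Lipschitz property of $\pi_W$ give a constant $L$ such that Gromov products satisfy
\[
\langle\pi_Wa,\pi_Wb\rangle_{\pi_Wo}\le L\langle a,b\rangle_o+L.
\]
So if $\pi_Wc_n\to\eta\in\partial\C(W)$, then $c_n$ converges to a point of $\partial X$ that depends only on $\eta$.

Conversely, let $\zeta\in\partial X$, and let $r_0=o,r_1,\dots$ be a uniform quasi-geodesic ray to $\zeta$. If $c_n\to\zeta$, then each $r_k$ is near a geodesic from $o$ to $c_n$ for all large $n$. By Proposition~\ref{P:hyp},
\begin{equation}\label{E:near}
\pi_Wr_k\text{ is near }[o,c_n]_W\text{ for all large }n\text{, and near }[o,r_l]_W\text{ for all }l\ge k.
\end{equation}

We claim that $d_W(o,r_k)$ is unbounded in $k$ for some witness $W$. Suppose not, and let $N$ bound $d_{\dot S}(o,r_k)$. By \eqref{E:near} there is $M'$ with the following property: if $W$ is proper and $d_W(o,r_k)>M'$ for some $k$, then $d_W(o,r_l)>M$ for all $l\ge k$. In that case $\partial W\in[o,r_l]_{\dot S}$ for all large $l$, which can happen for at most $N$ witnesses. So $d_W(o,r_k)$ is bounded over all $W$ and $k$. By (S3) the ray is bounded in $X$, a contradiction.

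For this $W$, \eqref{E:near} shows that $\pi_Wr_k$ converges to some $\eta\in\partial\C(W)$, and that $\pi_Wc_n\to\eta$ whenever $c_n\to\zeta$. Let $\Lambda_\zeta\in\EL(W)$ correspond to $\eta$. By the first paragraph, Theorem~\ref{T:Kla} and Lemma~\ref{L:proj},
\begin{equation}\label{E:iff}
c_n\to\zeta\quad\Longleftrightarrow\quad c_n\to\Lambda_\zeta
\end{equation}
for every sequence of surviving curves. Limits are unique on both sides, so $\zeta\mapsto\Lambda_\zeta$ is well defined, injective and equivariant. It is also onto. Indeed, each $\Lambda\in\EL^s(\dot S)$ is a limit of surviving curves, by Proposition~\ref{P:onto} and Corollary~\ref{C:cont}. Such a sequence converges in $X\cup\partial X$ by Lemma~\ref{L:proj}, Theorem~\ref{T:Kla} and the first paragraph.

To compare the topologies, let $\zeta_k\in\partial X$. Choose surviving curves $c_k$ within $1/k$ of $\zeta_k$ in a metric on $X\cup\partial X$, with $\Lambda_{\zeta_k}$ in the $1/k$--neighborhood of $c_k$. By \eqref{E:iff}, $\zeta_k\to\zeta$ if and only if $c_k\to\Lambda_\zeta$. This certainly holds if $\Lambda_{\zeta_k}\to\Lambda_\zeta$. Conversely, suppose $c_k\to\Lambda_\zeta$, and let $\Lambda'$ be a Hausdorff accumulation point of the $\Lambda_{\zeta_k}$. It meets $\Lambda_\zeta$, because each $\Lambda_{\zeta_k}$ does. Both $\Lambda'$ and $\Lambda_\zeta$ lie in one Hausdorff accumulation point of the $c_k$, so they do not cross. Hence $\Lambda'\supset\Lambda_\zeta$, and the bijection is a homeomorphism.

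Finally, Corollary~\ref{C:cont} and \eqref{E:iff} show that $\Phi_v(y_n)\to\partial\Phi(x)$ whenever $y_n\in\HH$ converges to $x\in\A$. Since $\partial\Phi$ is continuous, so is the extension.
\end{proof}

\begin{thebibliography}{MM00}

\bibitem[Bow]{Bow} B.~H. Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. 269 (2014).

\bibitem[CEG]{CEG} R.~D. Canary, D.~B.~A. Epstein and P.~Green, \emph{Notes on notes of Thurston}, London Math. Soc. Lecture Note Ser. 111, 1987.

\bibitem[CT]{CT} J.~W. Cannon and W.~P. Thurston, \emph{Group invariant Peano curves}, Geom. Topol. 11 (2007).

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[Flo]{Flo} W.~J. Floyd, \emph{Group completions and limit sets of Kleinian groups}, Invent. Math. 57 (1980).

\bibitem[GLP]{GLP} F.~G\"ultepe, C.~J. Leininger and W.~Pho-on, \emph{A universal Cannon--Thurston map and the surviving curve complex}, arXiv:2101.09876.

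\bibitem[Ham]{Ham} U.~Hamenst\"adt, \emph{Train tracks and the Gromov boundary of the complex of curves}, in Spaces of Kleinian groups, London Math. Soc. Lecture Note Ser. 329, 2006.

\bibitem[KP]{KP} J.~Kahn and I.~Park, \emph{Puncture-forgetting maps for measured foliations and applications in Teichm\"uller space and complex dynamics}, arXiv:2607.27552.

\bibitem[KLS]{KLS} R.~P. Kent IV, C.~J. Leininger and S.~Schleimer, \emph{Trees and mapping class groups}, J. Reine Angew. Math. 637 (2009).

\bibitem[Kla]{Kla} E.~Klarreich, \emph{The boundary at infinity of the curve complex and the relative Teichm\"uller space}, Groups Geom. Dyn. 16 (2022).

\bibitem[Kob]{Kob} T.~Kobayashi, \emph{Heights of simple loops and pseudo-Anosov homeomorphisms}, Contemp. Math. 78 (1988).

\bibitem[LMS]{LMS} C.~J. Leininger, M.~Mj and S.~Schleimer, \emph{The universal Cannon--Thurston map and the boundary of the curve complex}, Comment. Math. Helv. 86 (2011).

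\bibitem[MM1]{MM1} H.~A. Masur and Y.~N. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999).

\bibitem[MM2]{MM2} H.~A. Masur and Y.~N. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000).

\bibitem[MS]{MS} H.~Masur and S.~Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. 26 (2013).

\bibitem[McS]{McS} G.~McShane, \emph{Simple geodesics and a series constant over Teichm\"uller space}, Invent. Math. 132 (1998).

\bibitem[Mj1]{Mj1} M.~Mj, \emph{Cannon--Thurston maps for surface groups}, Ann. of Math. 179 (2014).

\bibitem[Mj2]{Mj2} M.~Mj, \emph{Ending laminations and Cannon--Thurston maps}, with an appendix by S.~Das and M.~Mj, Geom. Funct. Anal. 24 (2014).

\bibitem[Pho]{Pho} W.~Pho-on, \emph{Infinite unicorn paths and Gromov boundaries}, Groups Geom. Dyn. 11 (2017).

\bibitem[Th]{Th} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, Chapter~8.

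\end{thebibliography}

\end{document}
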